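\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EFF}{\mathrm{Eff}}
\newcommand{\NEF}{\mathrm{Nef}}
\newcommand{\MOV}{\mathrm{Mov}}
\newcommand{\PIC}{\mathrm{Pic}}
\newcommand{\Pf}{\operatorname{Pf}}
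\newcommand{\Sym}{\operatorname{Sym}}

\title[Determinantal quartics and curves of degree 10 and genus 11]{Determinantal quartic 3-folds and all smooth space curves of degree 10 and genus 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blow-up of $\PP^3$ along a smooth irreducible curve of degree 10 and genus 11. With no generality assumption, we find the stable base locus decomposition of $X$, its birational models and generators of its Cox ring. There are four chambers, unless the curve comes from a symmetric determinantal quartic, in which case there are three. We also prove that the abstract curve and the anticanonical model of $X$ determine each other, and that the quartic 3-fold attached to the curve is GIT stable unless it is a double quadric.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The quartic surfaces through a general smooth curve $C\subset\PP^3$ of degree 10 and genus 11 map $\PP^3$ birationally onto a quartic 3-fold. Its equation is the determinant of a $4\times4$ matrix $N$ of linear forms, and a general linear determinantal quartic arises in this way. These quartics and their degenerations can therefore be studied on the blow-up $X=Bl_C\PP^3$.

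\medskip\noindent
Leal, Lozano Huerta and Vite \cite{LLV} did this for three families: arithmetically Cohen--Macaulay (ACM) curves, \textit{semicanonical} curves, which satisfy $\omega_C\cong\OO_C(2)$, and curves on a cubic surface. Their main theorem says that if $C$ is \textit{general} in one of these families, then the effective cone of $X$ has exactly four stable base locus chambers, and it describes the corresponding models.

\medskip\noindent
Our main result treats every smooth curve. Call an ACM curve \textit{symmetric} if its matrix $N$ can be chosen symmetric. Let $H$ be the pullback of a plane, $E$ the exceptional divisor, and $[D_1,D_2]$ the cone spanned by two classes.

\begin{mainthm}\label{A}
Let $C\subset\PP^3$ be any smooth irreducible curve of degree 10 and genus 11. The effective cone of $X=Bl_C\PP^3$ has exactly three stable base locus chambers if $C$ is symmetric, and exactly four otherwise. The curve belongs to exactly one row of the table below, and the Cox ring of $X$ is generated by $n$ explicit sections.
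\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
$C$ & $\NEF(X)$ & $\MOV(X)$ & $\EFF(X)$ & $n$\\ \hline
ACM, not symmetric & $[4H-E,H]$ & $[11H-3E,H]$ & $[40H-11E,E]$ & $15$\\
semicanonical & $[4H-E,H]$ & $[11H-3E,H]$ & $[40H-11E,E]$ & $16$\\
symmetric & $[4H-E,H]$ & $[4H-E,H]$ & $[10H-3E,E]$ & $11$\\
on a cubic & $[5H-E,H]$ & $[4H-E,H]$ & $[3H-E,E]$ & $9$
\end{tabular}
\end{center}
The anticanonical model $Y$ and the other models of $X$ are as follows.
\begin{enumerate}[(1)]
\item In the first two rows $Y$ is, respectively, a determinantal quartic and a double cover of a smooth quadric. The morphism $X\to Y$ is small, and its flop is the blow-up of $\PP^3$ along the image of $C$ under $|\omega_C(-1)|$.
\item In the third row, $X\to Y$ contracts the scroll of 4-secant lines onto a smooth curve of degree 10 in the quartic $Y$.
\item In the last row, $Y\subset\PP(1^5,2^2)$ is a $\QQ$-factorial Pfaffian Fano 3-fold with $(-K_Y)^3=5$. Its blow-up $X^+$ at one point is terminal, and $X$ is a flip of $X^+$.
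\end{enumerate}
\end{mainthm}

\noindent
The proof is in Theorems \ref{trichotomy}, \ref{thmACM}, \ref{thmSemi} and \ref{thmCubic}, which also list the base loci and the generators. Item (3) allows the cubic to be singular and the two 5-secant lines to collide. For a general curve on a cubic it corrects \cite[Thm.~5.15 (4)]{LLV}: the image of $|-K_X|$ is a quartic, but this quartic is not the anticanonical model and is not $\QQ$-factorial (Remark \ref{correction}).

\medskip\noindent
Knowing every case allows us to compare the moduli of $C$ and of $Y$. Let $q_C$ be the quartic form that defines the image of $|-K_X|$ in $\PP^4$, counted with the degree of the map.

\begin{mainthm}\label{B}
Let $C,C'\subset\PP^3$ be smooth irreducible curves of degree 10 and genus 11, and let $Y,Y'$ be the anticanonical models of their blow-ups.
\begin{enumerate}[(1)]
\item The only line bundles of degree 10 on $C$ with at least four independent sections are $\OO_C(1)$ and $\omega_C(-1)$.
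\item $C\cong C'$ as abstract curves if and only if $Y\cong Y'$.
\item If $C$ is not semicanonical, then $q_C$ is GIT stable. Otherwise $q_C$ is the square of a smooth quadric, and is strictly semistable.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{C}
The rule $[C]\mapsto[q_C]$ is a well-defined map from the locus of these curves in $\mathcal M_{11}$ to the GIT moduli space of quartic 3-folds. It sends the semicanonical curves to one point and is injective on the remaining curves. The closure of the ACM locus in $\mathcal M_{11}$ is birational to the moduli space $\mathcal M$ of linear determinantal quartics.
\end{maincor}

\noindent
This answers, for very ample linear series, the questions of \cite[Rmk.~3.10]{LLV}. The quartic is always semistable and depends only on the abstract curve. The isomorphism of moduli spaces suggested there holds birationally, but the map contracts the semicanonical locus.

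\subsection*{Related results}
\noindent
For a general curve, the Sarkisov link in Theorem \ref{A} (1) appears in \cite{Pet,BL,CM}. Jahnke, Peternell and Radloff \cite{JPR} construct the symmetric example in their classification of divisorial anticanonical morphisms. They also note that a non-symmetric matrix gives twenty singular points instead, and they exclude double covers in the divisorial case. We prove these two facts directly for every smooth curve. Inverse flips of secant lines to curves on smooth cubics are studied in \cite{Zik} and \cite{LLV}. The Mori dream property itself is known for weak Fano blow-ups and, by \cite{DZ}, for all smooth curves on cubics.

\medskip\noindent
Our contribution is the complete list in Theorem \ref{A}, with the Cox rings and the models for arbitrary cubics, together with Theorem \ref{B}. The Pfaffian model is an instance of unprojection \cite{PR}. The proof of Theorem \ref{B} (1) adapts Castelnuovo's lemma \cite[Ch.~III]{ACGH} to two linear series; a general statement of this kind, for codes, is due to Mirandola and Z\'emor \cite{MZ}. General stability criteria for mildly singular hypersurfaces can be found in \cite{Mor}; here we argue directly.

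\subsection*{Organization}
\noindent
Section \ref{S1} fixes notation and gathers three general facts. Section \ref{S2} presents the ideal of an arbitrary curve. Sections \ref{S3}, \ref{S4} and \ref{S5} deal with ACM curves, semicanonical curves and curves on a cubic. Section \ref{S6} proves Theorem \ref{B} and Corollary \ref{C}.

\section{Preliminaries}\label{S1}

\noindent
We work over $\CC$. Throughout, $C\subset\PP^3$ is smooth and irreducible of degree 10 and genus 11, and $\pi:X\to\PP^3$ is its blow-up. Projective bundles parametrize quotients. Since $C$ is a local complete intersection, $X=\PP(\II_C)$. We put $A=-K_X=4H-E$. From $H^3=1$, $H^2E=0$, $HE^2=-10$ and $E^3=-60$ we get
$$A^3=4,\qquad A^2H=6,\qquad AH^2=4.$$

\noindent
The Cox ring is $\RR(X)=\bigoplus_{D\in\PIC(X)}H^0(X,D)$. It contains the coordinates $x_0,\dots,x_3\in H^0(H)$ and the equation $e$ of $E$. We write $X(D)=\mathrm{Proj}\bigoplus_{m\ge0}H^0(mD)$ and $Y=X(A)$. A round bracket, as in $[D_1,D_2)$, removes a ray from a cone. A \textit{chamber} is a maximal set of nonzero effective classes with the same stable base locus.

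\begin{lem}\label{exc}
Let $\phi$ be a birational morphism from $X$ onto a normal projective variety that contracts a prime divisor $G=\{g=0\}$. Let $B$ be the pullback of an ample divisor. Then
$$H^0(aB+bG)=g^bH^0(aB)\qquad\text{for } a\in\ZZ,\ b\ge0.$$
In particular, $G$ spans an edge of $\EFF(X)$, $B$ spans an edge of $\MOV(X)$, and the stable base locus on $(B,G]$ is $G$.
\end{lem}
\begin{proof}
Use $\phi_*\OO_X(bG)=\OO$ and the projection formula.
\end{proof}

\noindent
Applied to $\pi$, this gives the chamber $(H,E]$ for every curve. It also shows that the sections of $nH+kE$, for $k\ge0$, are polynomials in $e$ and the $x_i$.

\begin{lem}\label{crepant}
Let $f_i:X_i\to Y$, $i=1,2$, be crepant birational morphisms of normal projective 3-folds, with $X_i$ terminal. Then $X_1\dashrightarrow X_2$ is an isomorphism in codimension one. Suppose also that both $X_i$ are smooth of Picard rank 2 and that $f_1$ contracts a divisor. Then $f_1$ contracts only one prime divisor, and $X_1\cong X_2$ over $Y$.
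\end{lem}
\begin{proof}
The exceptional divisors of $f_i$ are exactly the exceptional divisors over $Y$ of discrepancy zero, which gives the first claim. In the second case, $f_i$ has relative Picard rank one. By the negativity lemma \cite[Lem.~3.39]{KM}, it has a single exceptional prime divisor $G_i$, and $-G_i$ is $f_i$-ample. Hence $X_i=\mathrm{Proj}_Y\bigoplus_m f_{i*}\OO(-mG_i)$, and this algebra does not depend on $i$.
\end{proof}

\begin{prop}\label{flop}
Suppose that $A$ is base-point free and that $f:X\to Y$ is small, with exceptional locus $L\neq\emptyset$. Let $X^+$ be the blow-up of $\PP^3$ along another smooth curve of degree 10 and genus 11, with classes $H^+,E^+$, whose anticanonical morphism $f^+$ is also a small contraction onto $Y$. Identify the Picard groups over $Y$, and assume that $H+H^+=3A$. Then $H^+=11H-3E$, $E^+=40H-11E$, and the following hold.
\begin{enumerate}[(1)]
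\item $\EFF(X)=[E^+,E]$ has the four chambers $(H,E]$, $[A,H]$, $[H^+,A)$ and $[E^+,H^+)$. Their stable base loci are $E$, $\emptyset$, $L$ and the strict transform of $E^+$.
\item The models of $H$, $(A,H)$, $A$, $(H^+,A)$ and $H^+$ are $\PP^3$, $X$, $Y$, $X^+$ and $\PP^3$. The map $X\dashrightarrow X^+$ is the flop of $f$.
\item $\RR(X)$ is generated by $e$, the equation $e^+$ of $E^+$, and the sections of the classes that are nef on $X$ or on $X^+$.
\end{enumerate}
\end{prop}
\begin{proof}
The classes follow from $E^+=4H^+-A$, and the nef cones are $[A,H]$ and $[H^+,A]$. A curve $\ell\subset L$ has $H\cdot\ell>0$, hence $H^+\cdot\ell<0$ and $E^+\cdot\ell<0$. So $X^+$ is the flop, and $L$ lies in the strict transform of $E^+$ and in the stable base locus of every class in $[E^+,A)$. The small morphism $f^+$ is an isomorphism over the smooth open set $Y\setminus f(L)$, so $H^+$ has no base points outside $L$. Lemma \ref{exc}, on $X$ and on $X^+$, now gives (1) and (2).

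Every class is $aH+bA$ or $aH^++bA$ with $a\ge0$ and $b\in\ZZ$. If $b\geq 0$ it is nef on $X$ or on $X^+$. If $b<0$, Lemma \ref{exc} applies. This gives (3).
\end{proof}

\section{The three types of smooth curves}\label{S2}

\noindent
This section gives a presentation of $\II_C$ for every $C$. The division into three types is that of \cite[Thm.~2.6]{LLV}, except that the cubic surface must be allowed to be singular.

\begin{lem}\label{basic}
The curve $C$ lies on no quadric, and $h^0(\OO_C(1))=4$.
\end{lem}
\begin{proof}
A smooth plane curve of degree 10 has genus 36. One on an irreducible quadric has genus $(a-1)(9-a)$ for an integer $a$, and this is never 11. By Castelnuovo's bound, a nondegenerate curve of degree 10 in $\PP^r$, $r\ge4$, has genus at most 9.
\end{proof}

\begin{theorem}\label{trichotomy}
Exactly one of the following holds.
\begin{enumerate}[(a)]
\item $C$ is ACM, and there is an exact sequence
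\begin{equation}\label{resA}
0\to\OO(-1)^4\to\OO^5\to\II_C(4)\to0.
\end{equation}
\item $C$ is semicanonical, and for a null correlation bundle $\NN$ there is an exact sequence
\begin{equation}\label{resB}
0\to\OO(-2)\to\NN(1)\to\II_C(4)\to0.
\end{equation}
\item $C$ lies on a cubic $S$. It is linked by $S$ and a quartic $F$ to a curve $Z$ whose ideal, in suitable coordinates, is
$$(x_0,x_1)\cap(x_2,x_3)\qquad\text{or}\qquad(x_0^2,\ x_0x_1,\ x_1^2,\ x_0x_3-x_1x_2).$$
\end{enumerate}
\end{theorem}
\begin{proof}
By Riemann--Roch, $h^0(\OO_C(3))=20$ and $h^0(\OO_C(4))=30$. Moreover, $h^0(\OO_C(2))$ is 11 if $C$ is semicanonical and 10 otherwise. So an ACM curve is not semicanonical and lies on no cubic.

Conversely, suppose that $C$ is not semicanonical and lies on no cubic. With Lemma \ref{basic}, we get $H^1(\II_C(k))=0$ for $k\le3$ and $H^2(\II_C(2))=0$. Thus $\II_C$ is 4-regular and $C$ is ACM. Its ideal is generated by five quartics with linear syzygies, which gives \eqref{resA}.

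Suppose that $C$ is semicanonical. The Serre correspondence \cite[Thm.~1.1]{Har} gives \eqref{resB} for a rank two bundle $\NN$ with $c_1=0$ and $c_2=1$. We have $H^0(\NN(-1))=H^0(\II_C(2))=0$. A nonzero section of $\NN$ would therefore vanish on a curve of degree one with canonical sheaf $\OO(-4)$, which is absurd. So $H^0(\II_C(3))=H^0(\NN)=0$ and $\NN$ is stable. A stable rank two bundle on $\PP^3$ with $c_1=0$ and $c_2=1$ is a null correlation bundle \cite[Ch.~II, Lem.~4.3.2]{OSS}.

Finally, suppose that $C$ lies on a cubic $S$, which is irreducible by Lemma \ref{basic}. Since $h^0(\II_C(4))\ge5$, some quartic $F\supset C$ is not a multiple of $S$. The linked curve $Z$ is locally Cohen--Macaulay, of degree 2 and genus $11-\frac32(10-2)=-1$. Such a curve is a pair of skew lines, or a double line with the stated ideal \cite{Mig}.
\end{proof}

\subsection{Curves on a cubic}\label{cubicsetup}
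We use the same letter for a surface and for its equation. In case (c), let $\varepsilon_{ij}$ be the skew $4\times4$ matrix with entries $1$ and $-1$ in positions $(i,j)$ and $(j,i)$, and zeros elsewhere. Put
$$\omega_1=\varepsilon_{01},\qquad \omega_2=\begin{cases}\varepsilon_{23}&\text{if $Z$ is a pair of lines,}\\ \varepsilon_{03}-\varepsilon_{12}&\text{if $Z$ is a double line.}\end{cases}$$
The Pfaffian of $g_1\omega_1+g_2\omega_2$ is $g_1g_2$ in the first case and $-g_2^2$ in the second.

\medskip\noindent
By the Koszul complex, the sections of $\Omega^1_{\PP^3}(k+2)$ are the vectors $\omega(x)x$, where $\omega(x)$ is a skew matrix of forms of degree $k$. The sections $\omega_1x$ and $\omega_2x$ have no common zero, and their $2\times2$ minors generate the ideal of $Z$. So there is a resolution
$$0\to\OO(-2)^2\to\Omega^1_{\PP^3}\to\II_Z\to0.$$
Lift $S$ and $F$ to sections $\alpha(x)x$ and $\beta(x)x$, with $\alpha$ linear and $\beta$ quadratic. The mapping cone resolution of a linked curve \cite[Prop.~2.5]{PS} is then
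\begin{equation}\label{resC}
0\to\TT(-2)\to\VV:=\OO^2\oplus\OO(1)\oplus\OO(2)\to\II_C(5)\to0.
\end{equation}
Here $\TT$ is the tangent bundle of $\PP^3$, and the first map has components $\omega_1x$, $\omega_2x$, $\alpha(x)x$, $\beta(x)x$. After rescaling $F$ and $S$, the second map is given on the last two summands by $F$ and $S$.

\begin{lem}\label{cubic}
The cubic $S$ is normal and is not a cone. If $Z$ is a double line, the tangent plane of $S$ is not constant along it.
\end{lem}
\begin{proof}
The normalization of a non-normal irreducible cubic surface is a cubic surface in $\PP^4$, of which it is a projection \cite[\S9.2]{Dol}. The curve $C$ would lift to a nondegenerate curve in $\PP^4$, contradicting Lemma \ref{basic}. So $S$ is normal.

If $Z$ is a double line, then at a general point the tangent plane of $S$ is the Zariski tangent plane of $Z$. This is the tangent plane of the quadric $x_0x_3=x_1x_2$, and it varies. On a cone over a smooth cubic curve, any two lines meet and the tangent plane is constant along each line. So such a cone cannot contain $Z$.
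\end{proof}

\begin{rmk}
Double lines do occur. On the minimal resolution of a cubic with one node, let $r$ be the exceptional curve and $\ell$ a line that meets it. The class $4H-2\ell-r$ is nef, hence base-point free, and is orthogonal to $r$. Its general member is a smooth curve of degree 10 and genus 11 that is linked to $2\ell$.
\end{rmk}

\section{Mori program of $Bl_C\PP^3$ for an arbitrary ACM curve}\label{S3}

\noindent
In this section $C$ is ACM. By \eqref{resA}, $X\subset\PP^3\times\PP^4$ is cut out by four bilinear equations, with $\OO_X(1,0)=H$ and $\OO_X(0,1)=A$. We write them as $N(y)x=0$, where $N$ is a $4\times4$ matrix of linear forms on $\PP^4$. Any such matrix defines three schemes:
\begin{gather*}
X=\{(x,y):N(y)x=0\},\qquad X^+=\{(x',y):N(y)^{T}x'=0\},\\
\Gamma=\{(x,x')\in\PP^3\times\PP^3:x'^{T}N(v)x=0\text{ for all }v\in\CC^5\}.
\end{gather*}
Call $N$ \textit{nondegenerate} if no triple $(x,x',y)$ of nonzero vectors satisfies all three conditions. This is the non-vanishing of the hyperdeterminant \cite[Ch.~14]{GKZ}. By the Jacobian criterion, each of $X$, $X^+$, $\Gamma$ is smooth of the expected dimension if and only if $N$ is nondegenerate. In particular, the matrix of $C$ is nondegenerate.

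\begin{lem}\label{residual}
Let $N$ be nondegenerate. The two projections embed $\Gamma$ as smooth ACM curves $C$ and $C^+$ of degree 10 and genus 11, and $\OO_{C^+}(1)\cong\omega_C(-1)$. Their blow-ups are $X$ and $X^+$.
\end{lem}
\begin{proof}
The curve $\Gamma$ is a smooth complete intersection of five divisors of type $(1,1)$. So it is connected of bidegree $(10,10)$, with $\omega_\Gamma=\OO_\Gamma(1,1)$ and genus 11. The scheme-theoretic fibers of each projection are linear spaces, hence reduced points, so both projections are embeddings.

Each image is the support of the degeneracy scheme of a $5\times4$ matrix of linear forms. By Hilbert--Burch, that scheme is an ACM curve of degree 10 with resolution \eqref{resA}. It has the degree of its support, so it is reduced. The resolution identifies its blow-up with $X$ or $X^+$.
\end{proof}

\noindent
Let $\Sigma\subset\PP^4$ be the scheme defined by the $3\times3$ minors of $N$.

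\begin{prop}\label{quartic}
Let $C$ be ACM.
\begin{enumerate}[(1)]
\item For $a,b\ge0$, the space $H^0(aH+bA)$ is spanned by monomials in $x$ and $y$.
\item $Y=\{\det N=0\}$, and $\NEF(X)=[A,H]$.
\item The morphism $f:X\to Y$ is an isomorphism outside $\Sigma$, and its fibers over $\Sigma$ are the 4-secant lines. The points of $\Sigma$ are double points of $Y$ whose tangent cones have rank at least 3. Locally, $\Sigma$ is a subscheme of a smooth curve.
\end{enumerate}
\end{prop}
\begin{proof}
On $\PP^3\times\PP^4$ we have $H^i(\OO(a-i,b-i))=0$ for $1\le i\le4$ and $a,b\ge0$. The Koszul resolution of $\OO_X$ gives (1). The fibers of $X\to\PP^4$ are the linear spaces $\PP(\ker N(y))$, and $A^3=4$. So this map is birational onto a quartic, which must be $\{\det N=0\}$. By (1), this quartic is $Y$.

Let $N(y)$ have corank $k\geq 1$. Near $y$, the matrix $N$ is equivalent to the direct sum of an identity matrix and a $k\times k$ matrix $N'$ that vanishes at $y$. The linear part of $N'$ spans a space $W$, of dimension at most 4, of bilinear forms on $\ker N(y)^T\times\ker N(y)$. Nondegeneracy says that $W$ has no common zero on $\PP^{k-1}\times\PP^{k-1}$. Hence $\dim W\ge2k-1$ and $k\le2$.

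If $k=1$, then $Y$ is smooth at $y$. If $k=2$, then $W^\perp$ is zero or is spanned by a tensor of rank two. So in suitable bases $W$ contains the symmetric matrices, and
$$N'=\begin{pmatrix}u&z+h\\ z-h&v\end{pmatrix},\qquad\det N'=uv-z^2+h^2.$$
Here $u,v,z$ are part of a system of local coordinates, and $h$ either is the fourth coordinate or vanishes to second order. Also $\Sigma=\{u=v=z=h=0\}$. The fiber over $y$ is a line $\ell$ with $H\cdot\ell=1$ and $A\cdot\ell=0$, that is, a 4-secant line. Conversely, every 4-secant line is contracted. This proves (3).

Finally, $\Sigma\ne\emptyset$ because matrices of rank at most 2 have codimension 4. So the nef class $A$ is not ample.
\end{proof}

\begin{prop}\label{dichotomy}
The scheme $\Sigma$ is infinite if and only if $C$ is symmetric. Otherwise it has length 20.
\end{prop}
\begin{proof}
The variety of $4\times4$ matrices of rank at most 2 is Cohen--Macaulay of degree 20, which gives the length. Among symmetric matrices this locus has codimension 3, so $\Sigma$ is infinite when $N$ is symmetric.

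Suppose that $\Sigma$ is infinite, so that $f$ contracts a divisor. By Lemma \ref{crepant}, $X\cong X^+$ over $Y$. This isomorphism preserves $A$ and the nef cone, so it matches $H$ with $H^+$. It thus has the form $(x,y)\mapsto(Mx,y)$ with $M\in GL_4$. Replacing $N$ by $M^TN$, we may assume that $X=X^+$ in $\PP^3\times\PP^4$.

By \eqref{resA}, the entries of $N(y)x$ span the bilinear forms that vanish on $X$. Hence $N^T=BN$ for a constant invertible matrix $B$. Transposing gives $N=BNB^T$, so $B^T$ preserves every $\ker N(y)$. A general point of $\PP^3$ spans such a kernel, so $B$ is a scalar, and $B=\pm1$. If $B=-1$, then $\det N$ is a square, whereas it is irreducible. So $N$ is symmetric.
\end{proof}

\subsection{Birational models of $X$}

\begin{theorem}\label{thmACM}
Let $C$ be ACM.
\begin{enumerate}[(1)]
\item If $C$ is not symmetric, the chambers and models are those of Proposition \ref{flop}, with $X^+=Bl_{C^+}\PP^3$ and $L$ the union of the 4-secant lines. The ring $\RR(X)$ is generated by $e$, $e^+$, the $x_i$, the $y_j$ and the $x'_i\in H^0(H^+)$.
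\item If $C$ is symmetric, the 4-secant lines sweep out a prime divisor $G=\{g=0\}$ of class $10H-3E$, which $f$ contracts onto the smooth curve $\Sigma$ of degree 10. The chambers are $(H,E]$, $[A,H]$ and $[G,A)$, with stable base loci $E$, $\emptyset$ and $G$. The models of the movable classes are $\PP^3$, $X$ and $Y$. The ring $\RR(X)$ is generated by $e$, $g$, the $x_i$ and the $y_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Both $X\to Y$ and $X^+\to Y$ are small. Over $Y\setminus\Sigma$, the adjugate of $N$ has cubic entries and is a nonzero multiple of $xx'^{T}$. The multiplier is a nowhere vanishing section of $3A-H-H^+$, so $H+H^+=3A$. Now apply Proposition \ref{flop}, together with Proposition \ref{quartic} (1) for $X$ and for $X^+$.

(2) Take $N$ symmetric. On $X$ we then have $\operatorname{adj}N=g\,xx^T$ for a section $g$ of $3A-2H=10H-3E$, which vanishes exactly on $f^{-1}(\Sigma)$. By Lemma \ref{crepant} this set is a prime divisor $G$. The class $10H-3E$ is primitive, so $g$ vanishes to order one on $G$. Thus $\Sigma$ is an irreducible curve of degree $G\cdot A\cdot H=10$, and it is smooth by Proposition \ref{quartic} (3). Lemma \ref{exc} gives the chambers.

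If $a<0$, the class $aH+bA$ is negative on the rulings of $G$, so its sections are divisible by $g$. Dividing by $g$ raises $a$ by 2, so we may assume $a\ge0$. Then Proposition \ref{quartic} (1) applies if $b\ge0$, and Lemma \ref{exc} applies if $b<0$.
\end{proof}

\begin{rmk}
Symmetric curves exist. The variety of pairs $(x,M)\in\PP^3\times\PP^9$ with $M$ symmetric and $Mx=0$ is a $\PP^5$-bundle over $\PP^3$. By Bertini, the preimage of a general $\PP^4\subset\PP^9$ is a smooth 3-fold. So a general symmetric $N$ is nondegenerate, and Lemma \ref{residual} applies.
\end{rmk}

\section{Mori program for an arbitrary semicanonical curve}\label{S4}

\noindent
In this section $C$ is semicanonical. The bundle $\NN$ corresponds to a symplectic form on $\CC^4$, whose isotropic lines in $\PP^3$ form a smooth quadric $Q\subset\PP^4$. The flag variety
$$\mathbb F=\PP(\NN(1))=\{(x,\ell):x\in\ell\}\subset\PP^3\times Q$$
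has tautological bundle $\OO(0,1)$ and canonical bundle $\OO(-2,-2)$. By \eqref{resB}, $X$ is a divisor of type $(2,1)$ in $\mathbb F$, with $\OO_X(0,1)=A$. In particular, $A$ is base-point free.

\begin{prop}\label{double}
The anticanonical model $Y$ is a double cover of $Q$ branched along a quartic section. The morphism $f:X\to Y$ is small. It contracts exactly the 4-secant lines, and there are twenty of them counted with multiplicity.
\end{prop}
\begin{proof}
Let $\mathcal U$ be the tautological rank two subbundle on $Q$. The equation of $X$ is a section of $\Sym^2\mathcal U^\vee(1)$, which gives a binary quadratic form on each isotropic line. So $f_0:X\to Q$ is finite of degree two outside the zero scheme $\Sigma$ of this section, and its fibers over $\Sigma$ are lines. As before, these are the 4-secant lines. Write $h$ for the hyperplane class of $Q$, so that $c_1(\mathcal U^\vee)=h$ and $c_2(\mathcal U^\vee)=h^2/2$. Then
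$$c_3(\Sym^2\mathcal U^\vee(1))=2h\,(2h^2+2h^2+h^2)=20.$$
Pushing forward $0\to\OO(-2,-1)\to\OO_{\mathbb F}\to\OO_X\to0$ gives
\begin{equation}\label{push}
f_{0*}\OO_X=\OO_Q\oplus\OO_Q(-2).
\end{equation}
This describes $Y$. Let $\tau$ be the covering involution.

Suppose that $\Sigma$ is infinite. By Lemma \ref{crepant}, applied to $f$ and $\tau\circ f$, the involution $\tau$ lifts to an automorphism of $X$. It fixes $A$ and the nef cone, hence $H$, so it comes from a linear involution of $\PP^3$. A general isotropic line joins two distinct points $x$ and $\tau(x)$, so it meets both eigenspaces of $\tau$. The lines that meet both eigenspaces form a two-dimensional family, whereas $\dim Q=3$. Hence $\Sigma$ is finite, of length 20.
\end{proof}

\subsection{Birational models of $X$}

\begin{theorem}\label{thmSemi}
Let $C$ be semicanonical. The chambers and models are those of Proposition \ref{flop}, with $X^+=X$ and $f^+=\tau\circ f$. The ring $\RR(X)$ is generated by $e$, $e^+$, bases of $H^0(H)$, $H^0(A)$ and $H^0(H^+)$, and one section $r$ of $2A$.
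\end{theorem}
\begin{proof}
Here $H^+=\tau^*H$. The class $H+H^+=f_0^*f_{0*}H$ equals $mA$ for an integer $m$. Intersecting with $A^2$ gives $12=4m$, so Proposition \ref{flop} applies.

Let $a\ge1$ and $b\ge0$. Kodaira vanishing gives $H^1(\mathbb F,\OO(a-2,b-1))=0$, so the sections of $aH+bA$ lift to $\mathbb F$. The space $H^0(\mathbb F,\OO(a,b))$ is an irreducible representation of $Sp_4$. It is therefore spanned by products of sections of $\OO(1,0)$ and $\OO(0,1)$. For $a=0$, formula \eqref{push} gives
$$H^0(bA)=H^0(\OO_Q(b))\oplus r\,H^0(\OO_Q(b-2)).$$
The same holds on $X^+$, with the same $r$. We conclude by Proposition \ref{flop} (3).
\end{proof}

\section{Mori program for a curve on an arbitrary cubic}\label{S5}

\noindent
In this section $C$ lies on a cubic, and we use the notation of \S\ref{cubicsetup}. We first compute the Cox ring and then read the models from it.

\medskip\noindent
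Put $P=5H-E$, and let $\tilde S\sim3H-E$ be the strict transform of $S$. The toric variety $\PP(\VV)$ has homogeneous coordinates
$$x_0,\dots,x_3\ \text{ of degree }H,\qquad g_1,g_2\ \text{ of degree }P,\qquad w\ \text{ of degree }A,\qquad s\ \text{ of degree }\tilde S.$$
It is the quotient of $\{x\ne0,\ (g,w,s)\ne0\}$ by $(\CC^*)^2$. By \eqref{resC}, $X\subset\PP(\VV)$ is the zero scheme of the section $\Phi x$ of the rank three bundle $\Omega^1_{\PP^3}(2)\otimes\OO_{\PP(\VV)}(1)$, where
$$\Phi=g_1\omega_1+g_2\omega_2+w\,\alpha(x)+s\,\beta(x).$$
On $X$ we have $es=S(x)$ and $ew=F(x)$. Let $\Phi^*$ be the Pfaffian adjugate, a skew matrix that depends linearly on $\Phi$ and satisfies $\Phi^*\Phi=(\Pf\Phi)\,\mathrm{Id}$. This identity shows that $\Pf\Phi=0$ on $X$.

\medskip\noindent
The subscheme $\tilde Z=\{w=s=0\}\subset X$ is defined in $\PP^3\times\PP^1$ by $g_1\omega_1x+g_2\omega_2x=0$. Since $\omega_1x$ and $\omega_2x$ have no common zero, $\tilde Z$ maps isomorphically onto $Z$. Let $\Lambda$ be its support.

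\begin{prop}\label{nefC}
We have $\NEF(X)=[P,H]$. The class $P$ is base-point free and contracts exactly $\Lambda$, which is the union of the 5-secant lines.
\end{prop}
\begin{proof}
The bundle $\VV$ is globally generated, so $P$ is base-point free. On $\tilde Z$ we have $\Pf(g_1\omega_1+g_2\omega_2)=0$. So $(g_1:g_2)$ is constant on each line $\ell\subset\Lambda$, and $P\cdot\ell=0$. Conversely, an irreducible curve with $P\cdot\gamma=0$ has $H\cdot\gamma>0$. It is then negative against $A=P-H$ and $\tilde S=P-2H$, so it lies in $\{w=s=0\}$.
\end{proof}

\begin{prop}\label{coxC}
The ring $\RR(X)$ is generated by $e,x_0,\dots,x_3,g_1,g_2,w,s$.
\end{prop}
\begin{proof}
We show by induction on $k$ that the sections of $D=kP+jH$ are polynomials in these elements. For $k\le0$ this is Lemma \ref{exc}. Let $k\ge1$.

Suppose that $j\ge0$. Twist the Koszul resolution of $\OO_X$ on $\PP(\VV)$ by $D$ and push it forward to $\PP^3$. There are no higher direct images, and the term in homological degree $i$ is $\bigwedge^i(\TT(-2))\otimes\Sym^{k-i}\VV(j)$. For $i=1,2,3$ it is a sum of copies of $\TT(m-2)$, $\Omega^1(m)$ and $\OO(m-2)$ respectively, with $m\ge0$. Its $H^i$ vanishes in each case. So every section of $D$ lifts to $\PP(\VV)$.

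Suppose that $j<0$, and write $D=iP+mA$ with $m=-j$ and $i=k+j$. On the integral surface $\tilde S$, the section $w$ cuts out $\tilde Z$. If $Z$ is a double line on $\ell$, then $\OO_Z$ is an extension of $\OO_\ell$ by $\OO_\ell$, because $\chi(\OO_Z)=2$. So for both types of $Z$, a line bundle of negative degree on every line of $\Lambda$ has no sections on $\tilde Z$. Since $P\cdot\ell=0$ and $A\cdot\ell=-1$, we obtain
$$H^0(\tilde S,D)=w^mH^0(\tilde S,iP).$$
If $i<0$ this space is zero, as $P\cdot H\cdot\tilde S=5>0$. If $i\ge0$, the sections of $iP$ on $\tilde S$ lift to $X$. Indeed, $iP-\tilde S=K_X+iP+H$ has no $H^1$ by Kawamata--Viehweg vanishing. In both cases,
$$H^0(X,D)=w^mH^0(X,iP)+s\,H^0(X,D-\tilde S).$$
The first summand is zero or has been treated above, and induction applies to the second.
\end{proof}

\begin{prop}\label{sbldC}
The cone $\EFF(X)=[\tilde S,E]$ has the four chambers $(H,E]$, $[P,H]$, $[A,P)$ and $[\tilde S,A)$. Their stable base loci are $E$, $\emptyset$, $\Lambda$ and $\tilde S$.
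\end{prop}
\begin{proof}
The effective cone is spanned by the degrees of the generators. A monomial with degree in $[A,P)$ involves $w$ or $s$, and the sections $w,sx_i$ of $A$ have common zero locus $\Lambda$. A monomial with degree in $[\tilde S,A)$ involves $s$, and $\Lambda\subset\tilde S$.
\end{proof}

\subsection{Birational models of $X$}
Put $z_i=sx_i\in H^0(A)$ and $t_j=sg_j\in H^0(2A)$. Then
$$\Psi:=s\Phi=t_1\omega_1+t_2\omega_2+w\,\alpha(z)+\beta(z).$$

\begin{prop}\label{pfaffian}
The anticanonical ring of $X$ is $\CC[w,z,t]/(\Psi z,\Pf\Psi)$. Thus $Y\subset\PP(1^5,2^2)$ is defined by four cubics and a quartic, which are the $4\times4$ Pfaffians of
$$\begin{pmatrix}\Psi^*&z\\-z^T&0\end{pmatrix}.$$
Moreover, $(-K_Y)^3=5$ and $\mathrm{Cl}(Y)=\ZZ K_Y$.
\end{prop}
\begin{proof}
The function $nH-kE\mapsto n-4k$ vanishes exactly on the multiples of $A$. It takes the values $4,1,1,0,-1$ on the degrees of $e,x_i,g_j,w,s$. So the anticanonical ring is generated by $w$, the $z_i$, the $t_j$ and $s^4e=S(z)$, and the last generator is redundant. This ring is a domain of dimension 4, since $A$ is big, and the five equations hold in it.

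Let $\hat Y\subset\CC^7$ be the scheme defined by these equations. Setting $s=1$ identifies its open set $\{z\ne0\}$ with a $\CC^*$-bundle over $X\setminus\tilde S$. This open set is smooth and irreducible of dimension 4. Its complement $\{z=0,\ \Pf(t_1\omega_1+t_2\omega_2)=0\}$ has dimension 2. So the Pfaffian ideal has codimension 3, and $\hat Y$ is Cohen--Macaulay \cite{BE}. It follows that $\hat Y$ is integral, so its coordinate ring is the anticanonical ring.

The Pfaffian resolution gives the Hilbert series
$$\frac{1-4\lambda^3+4\lambda^5-\lambda^8}{(1-\lambda)^5(1-\lambda^2)^2},$$
and hence the degree 5. Finally, $X\setminus\tilde S$ is the complement of a curve in $Y$, so $\mathrm{Cl}(Y)=\PIC(X)/\ZZ\tilde S=\ZZ A$.
\end{proof}

\noindent
To find the remaining model, we take another quotient of the same coordinate space:
$$\mathbb T=\{(x,g)\ne0,\ (w,s)\ne0\}/(\CC^*)^2.$$
This is a simplicial projective toric variety with nef cone $[A,P]$. The map $(w,sx,sg)$ exhibits it as the blow-up of $\PP(1^5,2^2)$ at the smooth point $p=\{z=t=0\}$. Define
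$$X^+=\{\Phi x=0,\ \Pf\Phi=0\}\subset\mathbb T.$$
The open set $\{x\ne0\}$ of $X^+$ is $X\setminus\Lambda$. Its complement $\Lambda^+$ is given by $x=0$ and $\Pf(g_1\omega_1+g_2\omega_2)=0$. It consists of one curve $\PP(1,2)$, with coordinates $w,s$, for each line of $\Lambda$.

\begin{lem}\label{sing}
The scheme $X^+$ is a normal 3-fold, singular only at the points of $\Lambda^+$ with $w=0$. If $Z$ is a pair of lines, these are two points of type $\frac12(1,1,1)$. If $Z$ is a double line, there is one such point, of type
$$\{u_1u_2+u_3^2+u_4^2=0\}\big/\tfrac12(1,1,1,0).$$
\end{lem}
\begin{proof}
By symmetry we only consider the components of $\Lambda$ and $\Lambda^+$ on which $g_2=0$, and we set $g_1=1$. The remaining $\CC^*$ acts on $(x,g_2,w,s)$ with weights $(1,0,-1,-2)$. Write $\Phi=\omega_1+g_2\omega_2+B$, where $B=w\alpha(x)+s\beta(x)$. The matrix $B$ vanishes on both components, so the entry $\Phi_{01}$ is a unit near them. By $\Phi^*\Phi=(\Pf\Phi)\,\mathrm{Id}$, the five equations reduce there to
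\begin{equation}\label{three}
(\Phi x)_0=(\Phi x)_1=\Pf\Phi=0.
\end{equation}
Up to terms that are bilinear in $g_2$ and $B$, or quadratic in $B$, we have
$$\Pf\Phi=\Pf(\omega_1+g_2\omega_2)+B_{23}.$$
Put $a=\alpha_{23}(0,0,x_2,x_3)$, $b=\beta_{23}(0,0,x_2,x_3)$ and $\mathfrak n=(x_2,x_3,g_2)$. Near $\Lambda^+$, the first two equations of \eqref{three} express $x_0$ and $x_1$ as analytic functions of $x_2,x_3,g_2,w,s$ that lie in $\mathfrak n^2$.

If $Z$ is a pair of lines, then $\Pf\Phi\equiv g_2+wa$ modulo $\mathfrak n^2$, and we can eliminate $g_2$. We are left with coordinates $(x_2,x_3,w,s)$ of weights $(1,1,-1,-2)$. The chart $w=1$ is smooth, and the chart $s=1$ is of type $\frac12(1,1,1)$.

Let $Z$ be a double line. Along $\Lambda$, the differential of $\Pf\Phi$ is $a\,dw+b\,ds$. Since $X$ is smooth and is cut out by the three equations \eqref{three}, the binary forms $a$ and $b$ have no common zero. In particular $a\ne0$. Near $\Lambda^+$ we have
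$$\Pf\Phi\equiv-g_2^2+wa+sb\pmod{w\,\mathfrak n^2+\mathfrak n^3}.$$
Where $w\ne0$, the term $wa$ shows that $X^+$ is smooth. At the point $w=0$, $s=1$, the quadratic part of the equation is $-g_2^2+wa+b$. It is nondegenerate because $a$ does not divide $b$. The stabilizer of this point has order two and acts on $(x_2,x_3,w,g_2)$ with weights $(1,1,1,0)$. The equivariant Morse lemma gives the stated form.
\end{proof}

\noindent
Both types of singularity are terminal \cite[\S6]{Rei}.

\begin{theorem}\label{thmCubic}
Let $C$ lie on a cubic. The chambers are those of Proposition \ref{sbldC}, and the models of the movable classes are the following.
\begin{enumerate}[(1)]
\item[(0)] $X(H)=\PP^3$.
\item $X(D)=X$ for $D\in(P,H)$.
\item $X\to X(P)$ is the small contraction of the one or two 5-secant lines.
\item $X(D)=X^+$ for $D\in(A,P)$. This 3-fold is $\QQ$-factorial and terminal, and $X^+\dashrightarrow X$ is a flip.
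\item $X(A)=Y$ is the Pfaffian 3-fold of Proposition \ref{pfaffian}. The morphism $X^+\to Y$ is the blow-up of $p$. It is crepant, and its exceptional divisor is an anticanonically embedded quintic surface $S^+\subset\PP^5$, the transform of $S$.
\end{enumerate}
\end{theorem}
\noindent
These models fit together as follows.
$$\xymatrix@!=1pc{&X\ar[dl]_{\pi}\ar[dr]&&X^+\ar@{-->}[ll]_{\text{flip}}\ar[dl]\ar[dr]&\\ \PP^3&&X(P)&&Y}$$
\begin{proof}
Items (0)--(2) follow from Proposition \ref{nefC}. By Lemma \ref{sing}, $X^+$ is normal and terminal, and it agrees with $X$ outside $\Lambda$ and $\Lambda^+$. Its class group is generated by restrictions of classes on $\mathbb T$, so it is $\QQ$-factorial. The classes in $(A,P)$ are ample on $\mathbb T$, so their model is $X^+$. The curves of $\Lambda^+$ have degree $0$ against $P$ and degree $\frac12$ against $A=-K_{X^+}$, whereas $K_X\cdot\ell=1$ for $\ell\subset\Lambda$. This proves (3).

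The variety $X^+$ is the strict transform of $Y$ in $\mathbb T$, so it is the blow-up of $Y$ at $p$. This morphism is crepant because $-K_{X^+}=A$ is the pullback of $\OO_Y(1)$. The exceptional divisor $S^+=\{s=0\}$ lies in the smooth locus of $X^+$. The section $w$ does not vanish on it, so $-K_{S^+}=H|_{S^+}=P|_{S^+}$, and this is the hyperplane class of the exceptional $\PP^5$. Thus $S^+$ is the birational image of $\tilde S$ under $|P|$, and it has degree $P^2\cdot\tilde S=5$.
\end{proof}

\begin{rmk}\label{correction}
The system $|-K_X|$ maps $X$ birationally onto the quartic
$$Y_0=\{w\,S(z)=F(z)\}\subset\PP^4,$$
which is the projection of $Y$ that forgets $t_1$ and $t_2$. It is not the anticanonical model, because $h^0(-2K_X)=17$ while $h^0(\OO_{Y_0}(2))=15$. Moreover, $Y_0$ contains the cone over $Z$. When $Z$ is a pair of lines, this cone consists of two planes that meet at a single point, so $Y_0$ is not $\QQ$-factorial. In \cite[Thm.~5.15 (4)]{LLV}, the $\QQ$-factorial model should therefore be $Y$ rather than $Y_0$.
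\end{rmk}

\section{The curve and the moduli of the quartic}\label{S6}

\noindent
This section proves Theorem \ref{B} and Corollary \ref{C}.

\subsection{Linear series of degree 10}
We use the uniform position theorem \cite[Ch.~III, \S1]{ACGH}: if a general plane section of $C$ imposes $l$ conditions on a given linear system on $C$, then any $l$ of its points impose independent conditions.

\begin{proof}[Proof of Theorem \ref{B} (1)]
Let $M$ be a line bundle of degree 10, different from $\OO_C(1)$ and $\omega_C(-1)$. Suppose that $B\subset H^0(M)$ is a subspace of dimension 4. Let $\Delta=p_1+\dots+p_{10}$ be a general plane section. Choose a linear form $a_{ij}$ that vanishes on $\Delta$ exactly at $p_i$ and $p_j$. Since $H^0(M(-1))=0$, the divisor $\Delta$ imposes four conditions on $B$. So there are sections $b_{ijk}\in B$ that vanish on $\Delta$ exactly at $p_i,p_j,p_k$.

As $M(1)\not\cong\omega_C$, we have $h^0(M(1))=10$. Hence $\Delta$ imposes $10-h^0(M)\le6$ conditions on $H^0(M(1))$, and a section that vanishes at six points of $\Delta$ vanishes on all of $\Delta$. Therefore two sections that vanish at exactly the same five points are proportional on $\Delta$. This applies to the pairs
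$$(a_{13}b_{456},\ a_{14}b_{356})\qquad\text{and}\qquad(a_{23}b_{456},\ a_{24}b_{356}).$$
Dividing, we find a constant $c$ such that $a_{13}a_{24}-c\,a_{14}a_{23}$ vanishes at $p_7,\dots,p_{10}$. This form defines a conic in the plane of $\Delta$, which also passes through $p_1,\dots,p_4$. By uniform position, a conic through eight points of $\Delta$ contains $\Delta$. Since $H^1(\II_C(1))=0$, it lifts to a quadric containing $C$. This contradicts Lemma \ref{basic}.
\end{proof}

\begin{lem}\label{notva}
If $C$ lies on a cubic, then $\omega_C(-1)$ is not very ample.
\end{lem}
\begin{proof}
Liaison gives $\II_Z/\II_{S\cap F}\cong\omega_C(-3)$. So the four quadrics that generate $\II_Z$ give a basis of $H^0(\omega_C(-1))$. They satisfy a quadratic relation for both types of $Z$. Hence $|\omega_C(-1)|$ maps $C$ into a quadric surface, and by Lemma \ref{basic} it is not an embedding.
\end{proof}

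\begin{proof}[Proof of Theorem \ref{B} (2)]
Suppose that $C\cong C'$. By part (1), either the two space curves are projectively equivalent, or $C'$ is the embedding of $C$ by $\omega_C(-1)\not\cong\OO_C(1)$. In the second case $C$ is ACM by Lemma \ref{notva}, and $C'$ is projectively equivalent to $C^+$. The matrix of $C^+$ is $N^T$. So in both cases $Y\cong Y'$, and $q_C$ and $q_{C'}$ are projectively equivalent.

Suppose that $Y\cong Y'$. In every case, $X$ is isomorphic in codimension one to a terminal crepant model of $Y$, namely $X$ or $X^+$. By Lemma \ref{crepant}, $X$ and $X'=Bl_{C'}\PP^3$ are isomorphic in codimension one. The hyperplane class $H'$ of $X'$ then corresponds to a primitive generator, different from $A$, of an edge of $\MOV(X)$. By Theorem \ref{A} this generator is $H$ or, in the presence of a flop, $H^+$. The induced map between the two copies of $\PP^3$ is thus linear. It takes the divisor $E'=4H'+K_{X'}$ to $E$ or to $E^+$, so it takes $C'$ to $C$ or to $C^+\cong C$.
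\end{proof}

\subsection{Stability of the quartic}
In the three cases of Theorem \ref{trichotomy}, the form $q_C$ is $\det N$, the square of the equation of $Q$, and $wS-F$.

\medskip\noindent
We use the Hilbert--Mumford criterion in the following form. If a quartic form $q$ is not stable, then there are coordinates $u_0,\dots,u_4$ and weights $a_0\ge\dots\ge a_3\ge a_4=0$ such that
\begin{equation}\label{HM}
a_0+a_1+a_2+a_3=\tfrac54,\qquad\text{and every monomial of $q$ has weight at least }1.
\end{equation}
To obtain this from weights of sum zero, subtract the smallest weight and rescale. The point $o=(0:0:0:0:1)$ then lies on the quartic.

\medskip\noindent
Call a point of a hypersurface \textit{mild} if it is smooth, or a double point of rank at least 3, or a double point of rank 2 whose cubic term does not vanish identically on the kernel of its quadratic term. This does not depend on the local equation or on the analytic coordinates. A point with local equation $u_0g+(\text{terms of order}\ge4)$, where $u_0$ and $g$ both vanish, is not mild.

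\begin{lem}\label{mild}
Suppose that $q$ is irreducible, has finitely many non-mild points, and satisfies \eqref{HM}. Then $o$ is not mild.
\end{lem}
\begin{proof}
Some monomial of $q$ does not involve $u_0$, so $a_1\ge\frac14$. If $o$ is smooth, then $a_0\ge1$. This forces $(a_0,\dots,a_3)=(1,\frac14,0,0)$ and $q=u_0g+cu_1^4$. No point of $\{u_0=u_1=g=0\}$ is then mild, against the hypothesis. So $o$ is singular.

If $a_1=\frac14$, the monomials without $u_0$ have order 4 at $o$, so $o$ is not mild. If $a_1>\frac14$, then $a_0+a_2<1$, and the quadratic term at $o$ involves only $u_0$ and $u_1$. If it has rank 2, then $a_0+a_1\ge1$ and $a_2\le\frac14$. The cubic term then vanishes on $\{u_0=u_1=0\}$, and again $o$ is not mild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (3)]
If $C$ is ACM, every point of $Y$ is mild by Proposition \ref{quartic} (3), so $q_C$ is stable by Lemma \ref{mild}. A smooth quadric is semistable, and hence so is its square. The square is not stable because its stabilizer is infinite.

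Let $C$ lie on a cubic. First, $S$ and $F$ have no common singular point. At a point of $Z\setminus C$ they generate $\II_Z$, and $Z$ lies on a smooth quadric. If both were singular at a point of $C$, then $s$ and $w$ would vanish on the fiber of $\pi$ over it, but $\Lambda$ contains no fiber.

Consider a singular point of $\{wS=F\}$ other than the triple point $p$. There $S=F=0$ and $w\,dS=dF$, so $dS\ne0$. Taking $u=S$ as a coordinate, we can write the local equation as $uv-h$, where $h$ is the equation of $C\cup Z$ on the smooth surface $S$. The function $h$ has multiplicity at most 3, so the point is mild.

Suppose now that \eqref{HM} holds. By Lemma \ref{mild}, $o=p$. After rescaling and adding a multiple of $S$ to $F$, we may write $q_C=u_4S-F$ with $S,F\in\CC[u_0,\dots,u_3]$. All monomials of $S$ and $F$ have weight at least 1. The cubic is irreducible, normal and not a cone (Lemma \ref{cubic}). These three properties give, respectively,
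$$3a_1\ge1,\qquad a_0+2a_2\ge1,\qquad2a_0+a_3\ge1.$$
If $o'=(0:0:0:1)$ were not a singular point of $S$, we would have $a_0+2a_3\ge1$ and $\sum a_i\ge\frac43$. So $o'$ is a singular point of $S$. It is then not a singular point of $F$, which gives
$$a_0+3a_3\ge1.$$

Assume first that $2a_1+a_2<1$ and $a_0+a_1+a_3<1$. Then
$$S=c\,u_0^2u_3+u_0R(u_0,u_1,u_2)+c'u_1^3.$$
By Lemma \ref{cubic}, $cc'\ne0$ and $u_2^2$ occurs in $R$. On a line of $S$ in the chart $u_0=1$, the cubic term forces $u_1$ to be constant, and then $u_2$ and $u_3$ are constant too. So the only line on $S$ is $\{u_0=u_1=0\}$, and $Z$ is a double structure on it. The tangent plane of $S$ is constant along this line, contradicting Lemma \ref{cubic}.

Hence $2a_1+a_2\ge1$ or $a_0+a_1+a_3\ge1$. We have the two identities
\begin{align*}
5=4\textstyle\sum a_i&=(a_0+3a_3)+(2a_0+a_3)+(a_0+2a_2)+2(2a_1+a_2)\\
&=(a_0+3a_3)+2(a_0+2a_2)+3a_1+(a_0+a_1+a_3).
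\end{align*}
In one of them, all the inequalities must be equalities. Therefore
$$(a_0,a_1,a_2,a_3)=\tfrac1{20}(8,7,6,4)\qquad\text{or}\qquad\tfrac1{12}(6,4,3,2).$$
In both cases $a_1+3a_3<1$ and $2a_1+a_3<1$. So $F$ passes through $o'$ with tangent plane $u_0=0$, and the quadratic term of $S$ at $o'$ is divisible by $u_0$. Thus the divisor $C+Z$ has multiplicity at least 3 at $o'$ on the smooth surface $F$. It follows that $Z$ is a double structure on a line $\ell$ with $o'\in\ell\subset\{u_0=0\}$.

For the first weights, $S=c\,u_0^2u_3+S'(u_0,u_1,u_2)$. Along $\ell$ it has the same tangent planes as the cone $S'$, whose vertex is $o'$. For the second weights, $S=u_0R+c\,u_1^3$ and $\ell=\{u_0=u_1=0\}$. In both cases the tangent plane of $S$ is constant along $\ell$, again contradicting Lemma \ref{cubic}. So $q_C$ is stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The map is well defined by Theorem \ref{B} (3) and the first half of the proof of Theorem \ref{B} (2). Any two smooth quadrics are projectively equivalent, so the semicanonical curves go to one point.

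Suppose that $C$ is not semicanonical and that $[q_C]=[q_{C'}]$. As $q_C$ is stable, the two quartics are projectively equivalent. If they have no triple point, both curves are ACM and Theorem \ref{B} (2) applies. Otherwise both curves lie on cubics, and the triple point is unique. Projection from it recovers $S\cap F$, whose only component of degree 10 is $C$. In both cases $C\cong C'$.

Finally, the nondegenerate matrices $N$ form an irreducible variety. It dominates the closure of the ACM locus in $\mathcal M_{11}$, and it also dominates $\mathcal M$. The two maps have the same fibers, so in characteristic zero the two targets are birational.
\end{proof}

\end{document}
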